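# Low-Temperature Bogoliubov Theory of a Dipolar Bose Gas Beyond Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading thermal depletion of the condensate and of the superfluid tensor for a three-dimensional dipolar Bose gas in a static potential, without expanding in that potential. Within Bogoliubov theory they follow $T^2$ and $T^4$ laws whose coefficients are fixed by the mean-field ground-state energy, and the Green function obeys an anisotropic Josephson relation. These results hold to every order in Gaussian disorder, and nonperturbatively for periodic potentials and a class of layered random potentials. For delta-correlated disorder we obtain the mixed disorder–thermal terms in closed form. We also show that heating can increase the superfluid density along the dipoles.

## I. Introduction

A polarized dipolar condensate has a direction-dependent sound velocity, so its superfluid density becomes a tensor as soon as disorder or thermal excitations are present. The theory of weak disorder goes back to Huang and Meng [1] and to Giorgini, Pitaevskii, and Stringari [2]. Its dipolar version at zero temperature was developed in Refs. [3,4].

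Ghabour and Pelster [5] added thermal fluctuations. Their depletions are sums of a temperature-independent disorder term and the thermal term of the clean gas, and the same is true of the extension to correlated disorder in Ref. [6]. The influence of disorder on the thermal excitations is therefore missing. They also left open the Josephson relation of the disordered dipolar gas.

More is known for contact interactions. Thermal effects at first order in the disorder correlation $R$ were studied in Refs. [7,8], and most recently by Müller [9], who evaluated the current correlator of the inhomogeneous Bogoliubov Hamiltonian [10]. Müller also formulated the Josephson relation with disorder and verified it at first order in $R$ [11]. An anisotropic version without disorder was given by Zhang [12]. Closest to our work, Berger, Prokof'ev, and Svistunov [13] obtained the $T^4$ depletion of an isotropic, short-range superfluid without Galilean invariance in terms of ground-state derivatives. Their theory applies at any coupling, but takes Popov's hydrodynamic action as its starting point.

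In this paper we start from the microscopic Bogoliubov Hamiltonian, including the long-range interaction, and control its low-temperature limit without expanding in the potential. The main results are the Josephson relation (20), the condensate depletion (23), and the superfluid depletion (25). The last contains the $T^4$ law of Ref. [5] and the formula of Ref. [13] as special cases. Our method adapts stochastic homogenization [14] to the Bogoliubov problem.

Section II sets up the theory and specifies the admissible potentials. Section III treats long wavelengths at zero temperature, and Section IV derives the thermal laws. Section V evaluates them for delta-correlated disorder and for an array of barriers.

## II. Bogoliubov Theory

### A. Deformed condensate

We set $\hbar=m=k_B=1$. For dipoles along $z$ the interaction is

$$V_{\mathbf k}=g\,\Theta=g_\perp+C_{\rm dd}\hat k_z^2,\qquad \Theta=1-\epsilon+3\epsilon\hat k_z^2, \tag{1}$$

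with $g=4\pi a>0$, $\epsilon=C_{\rm dd}/3g\in[0,1)$, and $g_\perp=g(1-\epsilon)$. On constants we let $V$ act as $g_\perp$.

The potential $U$ is a stationary ergodic random field, and $\langle\cdots\rangle$ is the disorder average. Periodic and quasiperiodic potentials are included by averaging over translations. An overbar denotes the average over directions $\hat{\mathbf k}$.

A condensate with mean density $\langle\rho\rangle=n$ and curl-free velocity of mean $\langle\mathbf v\rangle=\mathbf q$ solves the Gross–Pitaevskii equations

$$-\frac{\nabla^2\sqrt\rho}{2\sqrt\rho}+\frac{v^2}{2}+U+V\rho=\mu,\qquad \nabla\cdot(\rho\mathbf v)=0. \tag{2}$$

Its energy density

$$e(n,\mathbf q)=\Big\langle \frac{|\nabla\rho|^2}{8\rho}+\frac{\rho v^2}{2}+U\rho+\frac12\rho V\rho\Big\rangle \tag{3}$$

satisfies $\partial_ne=\mu$ and $\partial_{\mathbf q}e=\langle\rho\mathbf v\rangle$. Time reversal makes it even in $\mathbf q$:

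$$e(n,\mathbf q)=e(n,0)+\tfrac12S_{ij}q_iq_j+\tfrac1{24}W_{ijlm}q_iq_jq_lq_m+\dots \tag{4}$$

Here $S(n)$ is the superfluid tensor at $T=0$. Primes on $S$ will denote derivatives with respect to $n$.

We call $U$ *regular* if $\rho$, $1/\rho$, $\nabla\rho$, and $\mathbf v$ are bounded and depend analytically on $(n,\mathbf q)$ near $\mathbf q=0$ in the supremum norm. No smallness is required.

### B. Excitations

The fluctuation field is $\delta\psi=\eta/(2\sqrt\rho)+i\sqrt\rho\,\varphi$, up to the condensate phase, with $[\eta(\mathbf x),\varphi(\mathbf x')]=i\delta(\mathbf x-\mathbf x')$. The Bogoliubov Hamiltonian is the second variation of the energy (cf. Ref. [10]):

$$H_2=\frac12\int d^3x\Big[\rho|\nabla\varphi|^2+2\eta\,\mathbf v\cdot\nabla\varphi+\frac\rho4\Big|\nabla\frac\eta\rho\Big|^2+\eta V\eta\Big]. \tag{5}$$

With $\mathbf k=-i\nabla$, introduce $\Psi=(\Psi_1,\Psi_2)=(\sqrt{1+k^2}\,\eta,\ k\varphi)$ and write $H_2=\frac12(\Psi,h\Psi)$. For regular $U$ the operator $h$ is bounded and analytic in $\mathbf q$. At $\mathbf q=0$ it has a positive lower bound, because $V\ge g_\perp$ and

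$$\|\nabla\eta\|\le\|\rho\nabla(\eta/\rho)\|+\|\nabla\rho/\rho\|_\infty\|\eta\|.$$

Thus $\chi=h^{-1}$ is also bounded and analytic for small $\mathbf q$. The equation of motion is

$$i\partial_t\Psi=\mathcal B\Psi,\quad \mathcal B=Dh,\quad D=d(k)\Sigma,\quad d(k)=k\sqrt{1+k^2},\quad \Sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}. \tag{6}$$

The spectrum of $\mathcal B$ consists of the Bogoliubov frequencies $\pm\omega$. Each mode has thermal energy $\omega/(e^{\omega/T}-1)$, so the thermal part of the covariance of $\Psi$ is

$$\mathcal C=T\,F(\mathcal B/T)\,\chi,\qquad F(x)=\frac{|x|}{e^{|x|}-1}. \tag{7}$$

Let $\tau$ be the averaged trace per volume. The thermal condensate depletion is the thermal part of $\delta\psi^\dagger\delta\psi$ at $\mathbf q=0$:

$$n_{\rm th}=\tau\big[\rho\,k^{-1}\mathcal C_{22}\,k^{-1}\big]+\tau\big[(4\rho)^{-1}(1+k^2)^{-1/2}\,\mathcal C_{11}(1+k^2)^{-1/2}\big]. \tag{8}$$

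The thermal energy, free energy, and superfluid depletion are

$$E_T=\frac T2\,\tau[F(\mathcal B/T)],\qquad f_T=-T\int_0^T\frac{E_{T'}}{T'^2}\,dT',\qquad n^{\rm th}_{ij}=-\frac{\partial^2f_T}{\partial q_i\partial q_j}\Big|_{n,\,\mathbf q=0}. \tag{9}$$

Since (3) is stationary, thermal shifts of $\rho$ and $\mathbf v$ at fixed $n,\mathbf q$ affect the free energy only beyond Bogoliubov order. The derivative in (9) includes the deformation of the condensate by the flow. For $U=0$, Eqs. (8) and (9) are the thermal depletions of Ref. [5].

Our operators map $e^{i\mathbf k\cdot\mathbf x}f(\mathbf x)$, with $f$ a stationary field, to a function of the same form. We write $O_{\mathbf k}$ for the action on $f$, with scalar product $\langle f^*f'\rangle$. It is obtained by replacing $-i\nabla$ with $\mathbf k+\mathbf P$, where $\mathbf P=-i\nabla$ acts on $f$. By ergodicity the kernel of $\mathbf P$ consists of the constants, with projector $\Pi f=\langle f\rangle$. Then

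$$\tau(O)=\int\frac{d^3k}{(2\pi)^3}\,{\rm tr}\,(\Pi O_{\mathbf k}\Pi). \tag{10}$$

The trace $\tau$ is cyclic, and the norms $\|O\|_p=\tau(|O|^p)^{1/p}$ obey Hölder's inequality [15].

### C. Regular potentials

**(i) Every smooth periodic potential is regular.** This includes any smooth disorder realization in a periodically repeated box, at any strength. Since $V\ge0$, the energy on the cell has a minimizer. It is smooth by elliptic regularity and strictly positive by the maximum principle. The linearization of (2), on density and phase variations of zero mean, is elliptic and is positive by (5). Hence it is invertible, and the analytic implicit function theorem in a high Sobolev norm gives regularity.

**(ii) Layered potentials $U(z)$.** Here $\mathbf v=(q_x,q_y,j/\rho)$ with constant current $j$. With $g_z=g_\perp+C_{\rm dd}$ and $\mu_1=\mu+C_{\rm dd}n-(q_x^2+q_y^2)/2$, the function $\psi=\sqrt\rho$ obeys

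$$-\tfrac12\partial_z^2\psi+\big[U+g_z\psi^2+j^2/(2\psi^4)-\mu_1\big]\psi=0. \tag{11}$$

Suppose that at $j=0$ there is a stationary solution $\psi_0$ with $\psi_0$, $1/\psi_0$, and $\partial_z\psi_0$ bounded. This holds for every bounded random $U$ with $\sup U<\mu_1$, by monotone iteration between the constants $g_z\psi^2=\mu_1-\sup U$ and $g_z\psi^2=\mu_1-\inf U$. It also holds for periodic repulsive delta barriers, by minimization.

The substitution $\psi=\psi_0(1+f)$ eliminates $U$. The linearized operator is $-(2\psi_0^2)^{-1}\partial_z\psi_0^2\partial_z+2g_z\psi_0^2$. By the maximum principle its inverse is positive and bounded in the supremum norm, and the equation then also bounds $\partial_zf$. So $\psi$ is analytic in $(\mu_1,j)$ and increases with $\mu_1$. The map $(\mu_1,j)\mapsto(n,q_z)=(\langle\rho\rangle,j\langle1/\rho\rangle)$ is therefore locally invertible, and $U$ is regular.

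**(iii) Weak quasiperiodic potentials.** Let $U=\sum_{i=1}^l(U_ie^{i\mathbf p_i\cdot\mathbf x}+U_i^*e^{-i\mathbf p_i\cdot\mathbf x})$ with rationally independent $\mathbf p_i$. Put $\sqrt\rho=\sqrt n\,(1+f)/\sqrt{1+\langle f^2\rangle}$ with $\langle f\rangle=0$. Multiply the first equation (2) by $1+f$ and use its mean to eliminate $\mu$. For $\mathbf p\neq0$ we obtain

$$(p^2/2+2nV_{\mathbf p})f_{\mathbf p}=-U_{\mathbf p}+\mathcal N_{\mathbf p},\qquad \mathbf v_{\mathbf p}=-\hat{\mathbf p}\,\hat{\mathbf p}\cdot[(2f+f^2)\mathbf v]_{\mathbf p}. \tag{12}$$

In the submultiplicative norm $\sum_{\mathbf p}|f_{\mathbf p}|$, the term $\mathcal N$ is analytic and at least quadratic in $(f,\mathbf v,U)$. The factors $V_{\mathbf p}$, $\hat{\mathbf p}\hat{\mathbf p}$, and $(1+p^2)/(p^2/2+2nV_{\mathbf p})$ are bounded. Hence (12) is a contraction for small $U$ and $\mathbf q$, and it bounds $\nabla f$ as well.

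The solution is analytic in $n$, $\mathbf q$, $U_i$, and $U_i^*$, treated as independent complex variables. Both the radius of analyticity and the bounds are *independent of the* $\mathbf p_i$. This will give us Gaussian disorder in Section IV D.

## III. Zero-Temperature Results

### A. Sound velocity

Set $\mathbf k=\lambda\boldsymbol\kappa$ and let $\lambda\to0$. The operator $h_{\mathbf k}$ is built from bounded fields and bounded functions of $\mathbf k+\mathbf P$. These functions are continuous away from the origin and have radial limits there. By the spectral theorem, $h_{\lambda\boldsymbol\kappa}$ and its adjoint converge strongly, and so do their inverses. The limiting quadratic form is

$$\Big\langle\rho|\mathbf w|^2+2\,{\rm Re}\,\eta^*\mathbf v\cdot\mathbf w+\frac\rho4\Big|\nabla\frac\eta\rho\Big|^2+\eta^*V\eta\Big\rangle+C_{\rm dd}\hat\kappa_z^2|\langle\eta\rangle|^2. \tag{13}$$

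Here $\eta$ is any stationary field with mean $\Pi\Psi_1$, and $\mathbf w$ is any curl-free stationary field with mean $i\hat{\boldsymbol\kappa}\,\Pi\Psi_2$.

Define the $2\times2$ matrices $\chi_{\rm eff}=\lim\Pi\chi_{\lambda\boldsymbol\kappa}\Pi$ and $h_{\rm eff}=\chi_{\rm eff}^{-1}$. By block inversion, the form of $h_{\rm eff}$ is the minimum of (13) at fixed means.

To find the minimizer, vary (2) with respect to $(n,\mathbf q)$. The average in (13) is the second variation of (3), and its operator maps $(\delta\rho,\delta\mathbf v)$ to $(\delta\mu,\delta(\rho\mathbf v))$. The first entry is constant and the second is divergence-free, so this image is orthogonal to all admissible variations of zero mean. Thus $(\delta\rho,\delta\mathbf v)$ is the minimizer. The minimum of the average is $\delta\mu\,\delta n+\delta\langle\rho\mathbf v\rangle\cdot\delta\mathbf q$, which is the Hessian of $e$. Therefore

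$$h_{\rm eff}=\begin{pmatrix}A&i\beta\\-i\beta&s\end{pmatrix},\quad A=\partial_n^2e+C_{\rm dd}\hat\kappa_z^2,\quad \beta=\hat\kappa_i\,\partial_n\partial_{q_i}e,\quad s=\hat\kappa_i\hat\kappa_j\,\partial_{q_i}\partial_{q_j}e. \tag{14}$$

This extends to complex parameters by analyticity.

We next show that $h_{\rm eff}$ governs the dynamics. Let $\chi_0\ge\chi_*>0$ be the value of $\chi$ at $\mathbf q=0$, or at $\mathbf q=0$, $U=0$ in case (iii). Restrict the parameters to a complex ball in which $\|\chi-\chi_0\|\le\chi_*/2$. From now on, "const" is uniform in this ball and independent of $\lambda$ and $T$.

Since $D$ is self-adjoint, for $|{\rm Im}\,\zeta|\ge|{\rm Re}\,\zeta|$ we have

$$\big|{\rm Im}\,(\Psi,(\zeta\chi-D/\lambda)\Psi)\big|\ge\Big(\frac1{\sqrt2}-\frac12\Big)\chi_*|\zeta|\,\|\Psi\|^2, \tag{15}$$

and likewise for the adjoint. This type of estimate is standard for operators of the form $Dh$ [16]. It shows that $X=(\zeta\chi-D/\lambda)^{-1}$ exists for $\zeta\ne0$, with

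$$(\zeta-\mathcal B/\lambda)^{-1}=\chi X,\qquad |\zeta|\,\|X\|+\|DX/\lambda\|+\|XD/\lambda\|\le{\rm const}. \tag{16}$$

Fix a stationary two-component field $f$ and let $\Psi_\lambda=X_{\lambda\boldsymbol\kappa}f$. By (16), $\Psi_\lambda$ is bounded and $d(|\lambda\boldsymbol\kappa+\mathbf P|)\Psi_\lambda=O(\lambda)$. Any weak limit point $\Psi$ is therefore constant. Applying $\Pi$ to the equation for $\Psi_\lambda$ gives $(\zeta\chi_{\rm eff}-\kappa\Sigma)\Psi=\Pi f$, which fixes $\Psi$.

Now insert $\Psi_\lambda-\Psi$ into (15). It tends weakly to zero, while its image $f-\zeta\chi_{\lambda\boldsymbol\kappa}\Psi+\lambda^{-1}d(\lambda\kappa)\Sigma\Psi$ converges in norm. Hence $\|\Psi_\lambda-\Psi\|\to0$, that is,

$$X_{\lambda\boldsymbol\kappa}\to\Pi\,(\zeta\chi_{\rm eff}-\kappa\Sigma)^{-1}\Pi\quad\text{strongly}. \tag{17}$$

In particular, the $\Pi$-block of the resolvent of $\mathcal B/\lambda$ tends to the resolvent of $\mathcal B_{\rm eff}=\kappa\Sigma h_{\rm eff}$. The eigenvalues of $\mathcal B_{\rm eff}$ are $\kappa(\beta\pm\sqrt{As})$, so the sound velocity is $c=\beta+\sqrt{As}$. At rest,

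$$c^2(\hat{\mathbf k})=As=\big(\partial_n^2e+C_{\rm dd}\hat k_z^2\big)\,\hat k_iS_{ij}\hat k_j. \tag{18}$$

This establishes the hydrodynamic relation assumed in Refs. [3,4]. The coefficient of $\hat k_z^2$ in $A$ is the bare $C_{\rm dd}$ at any strength of the potential.

### B. Josephson relation

At $\mathbf q=0$ we have $H_2=\frac12[(\eta,K\eta)+(\varphi,L\varphi)]$, with $K$ and $L$ read off from (5). The propagators at imaginary frequency $i\nu$ are

$$\Gamma_{\varphi\varphi}=(L+\nu^2K^{-1})^{-1},\qquad \Gamma_{\eta\varphi}=-\nu K^{-1}\Gamma_{\varphi\varphi},\qquad \Gamma_{\eta\eta}=K^{-1}-\nu^2K^{-1}\Gamma_{\varphi\varphi}K^{-1}.$$

For $|\nu|\le1$, the bounds on $h$ give ${\rm Re}\,(L+\nu^2K^{-1})_{\mathbf k}\ge{\rm const}\cdot Z$, where $Z=|\mathbf k+\mathbf P|^2+\nu^2$. Hence $Z^{1/2}\Gamma_{\varphi\varphi}Z^{1/2}$ is bounded, $\Gamma_{\eta\varphi}=O(1/\nu)$, and $\Gamma_{\eta\eta}=O(1)$. The averaged Green function of $\delta\psi$ is thus

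$$G(\mathbf k,i\nu)=-\big\langle\sqrt\rho\,(\Gamma_{\varphi\varphi})_{\mathbf k}\sqrt\rho\big\rangle+O(1/\nu).$$

Scale $(\mathbf k,\nu)\to\lambda(\mathbf k,\nu)$ with $\nu\neq0$, and write $\sqrt\rho=\langle\sqrt\rho\rangle+f$. The spectral measure $\sigma_f$ of $f$ has no weight at $\mathbf p=0$. By dominated convergence,

$$\lambda^2\|Z^{-1/2}f\|^2=\int\frac{\lambda^2\,d\sigma_f(\mathbf p)}{|\lambda\mathbf k+\mathbf p|^2+\lambda^2\nu^2}\to0,$$

so only $\langle\sqrt\rho\rangle$ contributes.

The propagator of $\Psi$ is $\chi+i\nu(\mathcal B/\lambda-i\nu)^{-1}\chi$. By (17) its $\Pi$-block tends to $(h_{\rm eff}-i\nu\Sigma/k)^{-1}$. Dividing the 22-element by $k^2$ yields

$$\lim_{\lambda\to0}\lambda^2G(\lambda\mathbf k,i\lambda\nu)=-\frac{n_0\,A(\hat{\mathbf k})}{\nu^2+c^2(\hat{\mathbf k})k^2},\qquad n_0=\langle\sqrt\rho\rangle^2. \tag{19}$$

The static limit is the Josephson relation

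$$\boxed{\ \lim_{\nu\to0}\lim_{\lambda\to0}\lambda^2G(\lambda\mathbf k,i\lambda\nu)=-\frac{n_0}{k_iS_{ij}k_j}\ } \tag{20}$$

The dipolar discontinuity of $A$ cancels. The numerator is the coherent condensate density, as found in Ref. [11] for contact interactions.

## IV. Finite-Temperature Effects

To pass from (17) to thermodynamics we must exclude contributions from $k\gg T$. We must also justify differentiating twice with respect to $\mathbf q$. Both follow from bounds that hold for complex parameters.

### A. Uniform bounds

Continue $F$ to the double sector $|{\rm Im}\,x|\le|{\rm Re}\,x|$ by replacing $|x|$ with $\pm x$ for $\pm{\rm Re}\,x>0$. Put $\Phi(x)=(1+x^2)^2F(x)$.

Both $F-(1+x^2)^{-1}$ and $\Phi-(1+x^2)^{-1}$ are $O(|x|)$ at zero and $O(|x|^{-2})$ at infinity. By (16) with $\lambda=T$, their Cauchy integrals along the four boundary rays converge in norm. The subtracted term is a combination of the resolvents at $\pm i$. Hence $F(\mathcal B/T)$ and $\Phi(\mathcal B/T)$ are uniformly bounded and analytic in the parameters, and

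$$F(\mathcal B/T)=Y\,\Phi(\mathcal B/T)\,Y,\qquad Y=(\mathcal B/T+i)^{-1}(\mathcal B/T-i)^{-1}.$$

By (16), each of the four resolvents here is a bounded operator times $(1+d/T)^{-1}$. Since $d\ge k$, the 4-norm of the latter is at most ${\rm const}\cdot T^{3/4}$. Restricting it to $k>\Lambda T$ gains a factor $\Lambda^{-1/4}$. Hölder's inequality then gives

$$\|Y\|_2\le{\rm const}\,T^{3/2},\quad \|F(\mathcal B/T)\|_1\le{\rm const}\,T^3,\quad \|F(\mathcal B/T)\,1_{k>\Lambda T}\|_1\le{\rm const}\,T^3\Lambda^{-1/4}. \tag{21}$$

Inserting (17) into the Cauchy integral for $F$, we obtain at $\mathbf k=T\boldsymbol\kappa$ and $T\to0$

$$\Pi F(\mathcal B_{\mathbf k}/T)\Pi\to F(\mathcal B_{\rm eff}),\qquad \Pi\,\mathcal C_{\mathbf k}\Pi/T\to F(\mathcal B_{\rm eff})\chi_{\rm eff}. \tag{22}$$

### B. Condensate depletion

By (21) the second term in (8) is $O(T^4)$. In the first term we write $\mathcal C=TY\Phi Y\chi$ and use

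$$\|1_{k<T/\Lambda}\,k^{-1}Y\|_2\le{\rm const}\,(T/\Lambda)^{1/2},\qquad \|1_{k>\Lambda T}\,k^{-1}Y\|_2\le{\rm const}\,T^{1/2}/\Lambda .$$

The first bound follows from the boundedness of $Y$ and the second from (21). The same bounds hold for $Y\chi k^{-1}$.

Taking $\Lambda=1$ shows that $|n_{\rm th}|\le{\rm const}\,T^2$ at small $T$. For large $\Lambda$, restricting both factors $k^{-1}$ to the shell $T/\Lambda<k<\Lambda T$ changes $n_{\rm th}$ by at most ${\rm const}\,T^2\Lambda^{-1/2}$.

For $\boldsymbol\kappa$ inside the shell, the restricted operator $T|T\boldsymbol\kappa+\mathbf P|^{-1}$ tends strongly to $\Pi/\kappa$. The factor $\rho$ is therefore replaced by $\langle\rho\rangle=n$. Using (10) and (22), and then letting $\Lambda\to\infty$, we find

$$\frac{n_{\rm th}}{T^2}\to n\int\frac{d^3\kappa}{(2\pi)^3}\frac{F(c\kappa)}{s\kappa^2}.$$

Since $\int_0^\infty F\,dx=\pi^2/6$, this gives

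$$\boxed{\ n_{\rm th}=\frac{nT^2}{12}\;\overline{\Big(\frac1{c\,s}\Big)}+o(T^2)\ } \tag{23}$$

with $s=\hat k_iS_{ij}\hat k_j$ and $c$ from (18).

### C. Superfluid depletion

By (21), momenta $k>\Lambda T$ contribute at most ${\rm const}\,T^4\Lambda^{-1/4}$ to $E_T$. For the remaining momenta we use (22) and dominated convergence. The two eigenvalues of $\mathcal B_{\rm eff}$ contribute equally after $\boldsymbol\kappa\to-\boldsymbol\kappa$. With $\int_0^\infty x^2F\,dx=\pi^4/15$ and (9), we get

$$\lim_{T\to0}\frac{f_T(n,\mathbf q)}{T^4}=-\frac{\pi^2}{90}\,\overline{\big(\beta+\sqrt{As}\big)^{-3}}. \tag{24}$$

The functions $f_T/T^4$ are analytic and uniformly bounded on a fixed complex ball in $\mathbf q$. By Vitali's theorem their derivatives converge too.

We insert (4) into (14) and let $A,s,c$ again denote the values at rest. Then

$$\big(\beta+\sqrt{As}\big)^{-3}_{\mathbf q}=c^{-3}\Big[1-\frac{3\,\hat{\mathbf k}S'\mathbf q}{c}+\frac{6(\hat{\mathbf k}S'\mathbf q)^2}{c^2}-\frac34\Big(\frac{\mathbf qS''\mathbf q}{A}+\frac{W_{ijlm}q_iq_j\hat k_l\hat k_m}{s}\Big)+O(q^3)\Big].$$

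Two derivatives give

$$\boxed{\ n^{\rm th}_{ij}=\frac{2\pi^2T^4}{15}\;\overline{\frac1{c^5}\Big[(S'\hat{\mathbf k})_i(S'\hat{\mathbf k})_j-\frac18\Big(s\,S''_{ij}+A\,W_{ijlm}\hat k_l\hat k_m\Big)\Big]}+o(T^4)\ } \tag{25}$$

There are two checks.

- For $U=0$ we have $S'=1$ and $S''=W=0$. Then (25) is the $T^4$ law of Ref. [5].
- For an isotropic system with $C_{\rm dd}=0$, write the quartic term of (4) as $\sigma q^4/4$. Then (25) becomes $(\pi^2T^4/90c^5)(4S'^2-\frac32SS''-5\sigma\,\partial_n^2e)$, which is the three-dimensional formula of Ref. [13].

### D. Gaussian disorder to all orders

Let $U$ be Gaussian with zero mean and an integrable spectrum $R_{\mathbf p}$. By Wick's theorem, the term of order $R^l$ in the weak-disorder series of an averaged quantity $O$ is

$$O^{(l)}=\frac1{2^l\,l!}\int\prod_{i=1}^l\frac{d^3p_i}{(2\pi)^3}R_{\mathbf p_i}\;O_l(\mathbf p_1,\dots,\mathbf p_l). \tag{26}$$

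Here $O_l$ is the coefficient of $|U_1|^2\cdots|U_l|^2$ for the potential of class (iii). Rationally dependent $\mathbf p_i$ have measure zero.

For that class, $n_{\rm th}/T^2$, $n^{\rm th}_{ij}/T^4$, and $\lambda^2G$ at fixed $\nu\ne0$ are analytic in the amplitudes. They are bounded on a ball, uniformly in $T$, $\lambda$, and the $\mathbf p_i$. By Cauchy's formula their coefficients $O_l$ are uniformly bounded and converge. The limits $T\to0$ and $\lambda\to0$ therefore commute with the integral (26).

The map $O\mapsto\sum_lO^{(l)}$ also preserves products. Indeed, translations remove the phases of the $U_i$, so $O$ depends only on the $|U_i|^2$, and the Leibniz rule reproduces the binomial factors. It follows that Eqs. (19), (20), (23), and (25) hold at every order in $R$.

## V. Explicit Results

### A. Delta-correlated disorder

Minimizing (5) in the presence of the source $U\eta$ gives, at first order in $R$,

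$$e=\frac{g_\perp n^2}2+\frac{nq^2}2-\int\frac{d^3p}{(2\pi)^3}\frac{nR_{\mathbf p}}{p^2/2+2nV_{\mathbf p}-2(\hat{\mathbf p}\cdot\mathbf q)^2}, \tag{27}$$

in agreement with Ref. [5]. We let the correlation length vanish, $R_{\mathbf p}\to R_0$, in the coefficients of (23) and (25). A divergent term that is linear in $n$ and independent of $\mathbf q$ drops out of them. The disorder term in (27) becomes

$$4gn^2r\;\overline{\sqrt{\Theta-(\hat{\mathbf k}\cdot\mathbf q)^2/gn}},\qquad r=\frac{R_0}{4\pi\sqrt{gn}},$$

where $r$ is the Huang–Meng depletion fraction.

Define $Q_\alpha=\overline{\Theta^\alpha}$ and $J_\alpha=\overline{\hat k_z^2\Theta^\alpha}$ as in Ref. [5], and $N_\alpha=\overline{\hat k_z^4\Theta^\alpha}$. The tensor $M_{ij}=\overline{\hat k_i\hat k_j\Theta^{-1/2}}$ has eigenvalues $M_\parallel=J_{-1/2}$ and $M_\perp=(Q_{-1/2}-J_{-1/2})/2$. Differentiation gives

$$A=g(\Theta+3rQ_{1/2}),\qquad S=n(1-4rM),\qquad S'=1-2rM,$$

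$$nS''=rM,\qquad gW_{ijlm}=-12r\,\overline{\hat k_i\hat k_j\hat k_l\hat k_m\Theta^{-3/2}}. \tag{28}$$

With $c_0=\sqrt{gn}$, Eq. (23) yields to first order in $r$

$$n_{\rm th}=\frac{T^2}{12c_0}\Big[Q_{-1/2}+r\Big(6M_\parallel^2+12M_\perp^2-\tfrac32Q_{1/2}Q_{-3/2}\Big)\Big]. \tag{29}$$

In (25) we use $c^{-5}=c_0^{-5}\Theta^{-5/2}\big[1-15rQ_{1/2}/(2\Theta)+10r\,\hat{\mathbf k}M\hat{\mathbf k}\big]$ and obtain

$$n^{\rm th}_\parallel=\frac{2\pi^2T^4}{15c_0^5}\big[J_{-5/2}+r\Delta_\parallel\big],\qquad n^{\rm th}_\perp=\frac{2\pi^2T^4}{15c_0^5}\Big[\frac{Q_{-5/2}-J_{-5/2}}2+r\Delta_\perp\Big]. \tag{30}$$

The mixed coefficients are

$$\begin{aligned}\Delta_\parallel={}&-\tfrac{15}2Q_{1/2}J_{-7/2}+10M_\perp[J-N]_{-5/2}+M_\parallel\big[10N-4J-\tfrac18Q\big]_{-5/2}\\&+\tfrac34\big[2JN+(Q-J)(J-N)\big]_{-3/2},\\[4pt]\Delta_\perp={}&-\tfrac{15}4Q_{1/2}[Q-J]_{-7/2}+5M_\parallel[J-N]_{-5/2}+M_\perp\big[\tfrac{23}8Q-8J+5N\big]_{-5/2}\\&+\tfrac38\big[2J(J-N)+(Q-J)(Q-2J+N)\big]_{-3/2},\end{aligned} \tag{31}$$

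where the index on a bracket applies to every function inside it. All these functions are elementary, since

$$Q_{-1/2}=\frac{{\rm arsinh}\sqrt{3\epsilon/(1-\epsilon)}}{\sqrt{3\epsilon}},\qquad (2\alpha+1)Q_\alpha=(1+2\epsilon)^\alpha+2\alpha(1-\epsilon)Q_{\alpha-1},$$

$$3\epsilon J_\alpha=Q_{\alpha+1}-(1-\epsilon)Q_\alpha,\qquad 3\epsilon N_\alpha=J_{\alpha+1}-(1-\epsilon)J_\alpha .$$

At $\epsilon=0$, disorder multiplies the thermal condensate depletion by $1+r/2$ and both thermal superfluid depletions by $1-41r/8$. For the disorder strength used in Ref. [5] and $na^3=0.01$, one has $r\approx0.11$. The omitted first-order term then exceeds half of the retained $T^4$ term. The smooth-potential formula of Ref. [9] concerns a different regime, since it takes the correlation length to infinity before $T\to0$.

With increasing $\epsilon$, the mixed term in (29) changes sign between $\epsilon=0.6$ and $0.7$. As $\epsilon\to1$, the relative corrections in (30) approach

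$$-\frac{13\sqrt3}{8}\,\frac r{1-\epsilon}\quad(\parallel),\qquad -3\sqrt3\,\frac r{1-\epsilon}\quad(\perp).$$

Adding the clean thermal term to the zero-temperature disorder term thus requires $r\ll1-\epsilon$. This is much stronger than the small-depletion condition $rQ_{-1/2}\ll1$.

### B. Superfluid density increasing with temperature

Landau's thermal normal density is always positive, but (25) need not be. Consider barriers $U=u\sum_l\delta(z-l\ell)$, which belong to class (ii). Define $\xi=(g_zn)^{-1/2}$ and $y=2u\xi^2/\ell$. We choose $\xi/\ell=y^3$ and $g_\perp\le y^3g_z$, and evaluate (25) asymptotically for small $y$.

Up to overlaps that are exponentially small in $\ell/\xi$, the solution of (11) around a barrier is a piece of a gray soliton [17]:

$$g_z\rho=v_\infty^2+c_1^2\tanh^2(c_1|z|+{\rm artanh}\,t),\qquad c_1^2=g_z\rho_\infty-v_\infty^2,\qquad j=\rho_\infty v_\infty .$$

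The jump condition at the barrier and the cell averages of $\rho$ and $j/\rho$ give

$$c_1^3t(1-t^2)=u(v_\infty^2+c_1^2t^2),\qquad n=\rho_\infty-\frac{2c_1(1-t)}{g_z\ell},$$

$$q_z=v_\infty+\frac2\ell\Big[\arctan\frac{v_\infty}{c_1t}-\arctan\frac{v_\infty}{c_1}\Big]. \tag{32}$$

Since $u\xi=1/(2y^2)$ is large, we put $v_\infty=(c_1^2/2u)\sin\phi$ and find $t\simeq(c_1/u)\cos^2(\phi/2)$. Hence

$$j=\frac{n\sin\phi}{y\ell},\qquad \ell q_z=\frac{\sin\phi}{y}+\phi .$$

The relative corrections are $O(y^3)$ and analytic in $n$ and $\phi$, so they may be differentiated. We use $j=\partial e/\partial q_z$, and $y\propto1/n$ at fixed $u$ and $\ell$. The compressibility follows from the second equation (32) with $\mu_1=g_z\rho_\infty$ at rest. This gives

$$S_{zz}\simeq\frac n{1+y},\quad S'_{zz}\simeq1,\quad nS''_{zz}\simeq2y^2,\quad g_zW_{zzzz}\simeq-y^{-3},\quad \delta\equiv\frac{\partial_n^2e}{C_{\rm dd}}\simeq y^3+\frac{g_\perp}{g_z}.$$

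The other components of $W$ vanish by Galilean invariance along the layers. With $A=C_{\rm dd}(\delta+\hat k_z^2)$ and $s\simeq n$, the three terms of (25) are, each to leading order,

$$n^{\rm th}_{zz}\simeq\frac{2\pi^2T^4}{15(C_{\rm dd}n)^{5/2}}\Big[\frac1{3\delta}-\frac{y^2}{6\delta^2}+\frac{\ln(1/\delta)}{16y^3}\Big]. \tag{33}$$

They scale as $y^{-3}$, $y^{-4}$, and $y^{-3}\ln(1/y)$. The negative term dominates for small $y$, so heating increases the superfluid density along the dipoles.

The reason is that the soft phonons travel almost parallel to the layers. They carry little momentum along $z$ but produce large density fluctuations. These raise the average stiffness because $S_{zz}$ is convex in $n$.

## VI. Conclusion

We have extended the low-temperature laws of the dipolar Bose gas from zeroth order to all orders in the disorder. Their coefficients follow from the single ground-state function $e(n,\mathbf q)$. We have also obtained the Josephson relation asked for in Ref. [5], the leading mixed terms in closed form, and a case in which the thermal superfluid depletion is negative.

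All results are statements within Bogoliubov theory, and we have not evaluated the zero-point corrections to $e$. The results are nonperturbative for regular potentials. For an infinite three-dimensional Gaussian medium they hold order by order, and we make no claim that the series converges. A nonperturbative treatment of that case remains open.
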